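\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\Pibar}{\overline\Pi}
\newcommand{\sbar}{\overline\sigma}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[Collusive Outcomes and the Size of Exploration]{Collusive Outcomes and the Size of Exploration:\\ A Counterexample and an Elementary Corrected Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Cho and Williams (2024) asserts that, as price exploration vanishes, a duopolist's reaction-function model earns more than the Nash profit with probability tending to one. We show that the theorem is false as stated. With Gaussian shocks it fails for every variance schedule that their assumptions allow. We then prove a finite-window version, valid when exploration is small relative to the length of the firms' history, and compute the profit gain. The proofs rest on a maximal inequality and Donsker's theorem, and use no large deviation theory.
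\end{abstract}

\maketitle

\section{Introduction}

Proposals to regulate pricing algorithms, such as the Preventing Algorithmic Collusion Act introduced in the US Senate in 2024, raise a question of evidence. Do parallel price increases show that firms have colluded? \citet{CW}, henceforth CW, argue that they do not. In their model two myopic firms experiment independently, and each averages two forecasts of its rival's price: a constant and a linear reaction function. Their key result, Proposition 5.7, compares the average profit $\Pibar^1_{i,t}$ of the reaction-function model with the Nash profit $\Pi^N$. It asserts that for any exploration variances $\sigma_t^2\to0$,
\begin{equation}\label{claim}
\lim_{t\to\infty}\Prob\big(\Pibar^1_{i,t}>\Pi^N\big)=1 .
\end{equation}

We cannot offer a simpler proof of \eqref{claim} at full strength, because \eqref{claim} is false. We give a short disproof and an elementary proof of a corrected statement. Start the market at the Nash beliefs at date $n$. If the variance declines slowly and $n\sigma_n^4$ is large, then with high probability average profit falls \emph{below} $\Pi^N$ and stays there. If $n\sigma_n^4\to0$ while $n\sigma_n^2\to\infty$, then with probability tending to one both firms raise prices, and average profit exceeds $\Pi^N$ at date $(1+\tau)n$ for each small $\tau>0$. The second result concerns a sequence of markets over finite windows, and so is weaker than \eqref{claim}.

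Several papers study the closely related model in which sellers fit a demand curve that omits the rival's price.
\begin{enumerate}
\item \citet{CHK} show that without exploration the limit prices can be competitive, cooperative or neither, depending on initial conditions.
\item \citet{WZ} obtain convergence to the Nash prices under persistent exploration, with revenue reduced by an ``exploration tax.'' The same cost drives our first counterexample, although here it vanishes in the limit.
\item \citet{BFW} use a fluid limit to show that common price movements reinforce themselves and can reach the monopoly level. Their differential equation is at rest at our initial condition, so the departure that we study must be started by noise.
\end{enumerate}

The self-reinforcing mechanism, and its threshold of order $\sigma^2$, are described by CW, who build on the escape dynamics of \citet{CWS} and \citet{W}. The use of a diffusion approximation for escapes follows \citet{KBS}. Three other ideas are borrowed. The disproof is a lock-in argument of the kind used in stochastic approximation \citep{Borkar}. The scaling at the start of an escape is that of a noisy saddle-node \citep{SH}. The Lyapunov function at its end is the metric of \citet{Thompson}. We use none of CW's lemmas.

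Sections 2 and 3 describe the market and the algorithm. Section 4 explains the mechanism informally, Section 5 states the results, and Section 6 concludes. All proofs are in the appendices.

\section{Baseline Model and Specifications}

\subsection{Basic Setup}
Firm $i\in\{1,2\}$, whose rival is $j$, faces demand $A-Bp_i+Cp_j$, where $A>0$ and $B>C>0$. The Nash price is $p^N=A/(2B-C)$, with profit $\Pi^N=B(p^N)^2$. The cartel price is $p^C=A/(2(B-C))$, with profit $\Pi^C$. A firm that charges $p^N+x$ against $p^N+y$ earns $\Pi^N+g(x,y)$, where
\begin{equation}\label{g}
g(x,y)=Cp^Ny-Bx^2+Cxy .
\end{equation}
We write $\kappa=C/(2B)$, so that $\kappa<1/2$.

\subsection{Model Specification}
Under specification $\M^0$ the firm believes that $p_j$ is a constant. Under $\M^1$ it believes that $p_j=\alpha_0+\alpha_1p_i$. The best response to a line with $\alpha_1<B/C$ is
\[
b(\alpha_0,\alpha_1)=\frac{A+C\alpha_0}{2(B-C\alpha_1)} .
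\]
If the line passes through $(p^N,p^N)$ with slope $a$, the best response is $p^N+f(a)$, where
\[
f(a)=\frac{Cp^Na}{2(B-Ca)},\qquad c=f'(0)=\kappa p^N .
\]
Suppose that each firm $j$ puts weight $\pi_j$ on this price and the rest on $p^N$. The forecast error of firm $i$'s line, evaluated at its recommended price, is then
\[
F_i(a_1,a_2)=\pi_jf(a_j)-a_if(a_i).
\]

\begin{lemma}\label{fixed}
For $\pi_1,\pi_2\in(0,1]$, the equations $F_1=F_2=0$ have a unique solution $a^*\in(0,1]^2$. With $G_i=(B-Ca_i^*)f(a_i^*)^2>0$, we have
\[
g\big(f(a_i^*),\pi_jf(a_j^*)\big)=G_i,\qquad g\big(0,\pi_jf(a_j^*)\big)=2G_i .
\]
\end{lemma}

Equal weights $\pi$ give $a^*=(\pi,\pi)$. When $\pi=1$, the price is $p^C$ and $G_i=\Pi^C-\Pi^N$.

\section{Dynamics of the Algorithm}

\subsection{Layout}
We use the algorithm of CW's Section 3.1, with the gain $1/t$ under which they argue for \eqref{claim}. The shocks are $\epsilon_{i,t}=\sigma_t\xi_{i,t}$, with deterministic $\sigma_t\in(0,1]$. The $\xi_{i,t}$ are i.i.d.\ across firms and dates, with mean zero, variance one and a finite sixth moment. The two recommended prices and the posted price are
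\[
p^0_{i,t}=b(\alpha^0_{i,t-1},0)+\epsilon_{i,t},\qquad
p^1_{i,t}=b(\alpha^1_{i,t-1})+\epsilon_{i,t},\qquad
p_{i,t}=(1-\pi_{i,t-1})p^0_{i,t}+\pi_{i,t-1}p^1_{i,t}.
\]
Specification $k$ is credited with the profit $\Pi^k_{i,t}=p^k_{i,t}(A-Bp^k_{i,t}+Cp_{j,t})$. With $\psi=(1,p^1_{i,t})'$, the updates are
\begin{align*}
\alpha^0_{i,t}&=\alpha^0_{i,t-1}+t^{-1}(p_{j,t}-\alpha^0_{i,t-1}),\\
\alpha^1_{i,t}&=\alpha^1_{i,t-1}+t^{-1}R_{i,t-1}^{-1}\psi\,(p_{j,t}-\psi'\alpha^1_{i,t-1}),\\
R_{i,t}&=R_{i,t-1}+t^{-1}(\psi\psi'-R_{i,t-1}),\\
\Pibar^k_{i,t}&=\Pibar^k_{i,t-1}+t^{-1}(\Pi^k_{i,t}-\Pibar^k_{i,t-1}),\\
\pi_{i,t}&=\pi_{i,t-1}+t^{-1}\big(\mathbb I(\Pibar^1_{i,t}>\Pibar^0_{i,t})-\pi_{i,t-1}\big).
\end{align*}
The weights may be truncated to an interval $[\underline\pi,\overline\pi]$, as in CW's Assumption B.1. We use only that they are adapted, lie in $[0,1]$, and move by at most $1/t$ at date $t$. If a slope reaches $B/C$ the best response is undefined. Any convention may be used there, since this does not occur on the events we construct.

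As in CW's proof, the market starts at the stationary point. At a date $n\ge1$,
\begin{equation}\label{start}
\alpha^0_{i,n}=p^N,\quad \alpha^1_{i,n}=(p^N,0)',\quad
R_{i,n}=\begin{bmatrix}1&p^N\\p^N&(p^N)^2+\sigma_n^2\end{bmatrix},\quad
\Pibar^k_{i,n}=\Pi^N,
\end{equation}
and $\pi_{i,n}=\pi_i\in(0,1]$.

\subsection{Exploration}
CW's Assumption 5.1 makes the variance asymptotically constant over windows on which the gains have a bounded sum. With gain $1/t$, and in the form used in their Appendix B.3, it says that $\sigma_t^2$ is \emph{slowly varying}: $\sigma_s^2/\sigma_t^2\to1$ as $t\to\infty$, uniformly for $t\le s\le2t$. An example is $\sigma_t^2=1/\log(t+2)$.

We need less. Let $\Sigma_t=n\sigma_n^2+\sum_{n<s\le t}\sigma_s^2$ and $\sbar_t^2=\Sigma_t/t$. Our condition is that, for some constant $\gamma$,
\begin{equation}\label{slow}
\big|\sigma_t^2/\sbar_{t-1}^2-1\big|\le\gamma<\tfrac12\qquad\text{for all }t>n .
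\end{equation}
For a slowly varying schedule, Karamata's theorem \citep{BGT} states that $\sum_{s\le t}\sigma_s^2\sim t\sigma_t^2$. Hence \eqref{slow} holds with $\gamma=1/4$ for all large $n$. Such a schedule decays more slowly than any power, so $n\sigma_n^4\to\infty$. CW also mention the schedules $\sigma_t^2=t^{-\beta}$. For $\beta<1/2$ these satisfy \eqref{slow} for large $n$, because $t^{-\beta}\le\sbar_t^2\le t^{-\beta}/(1-\beta)$.

\section{Discussion of the Mechanism}

This section is informal and is not used in the proofs. Near the Nash beliefs, a common slope $a$ moves both prices by an amount of order $a$. This adds a covariance of order $a^2$ to the data, which pushes the slope up whatever its sign. Independent exploration pulls the slope toward zero with a force of order $|a|\sigma^2$. Feedback therefore prevails when $a$ is large relative to $\sigma^2$.

The sampling error in the slope at date $t$ has order $t^{-1/2}$, so the outcome depends on $t\sigma_t^4$. When this is large, the threshold is out of reach. Fluctuations in beliefs then change average profit by $O(t^{-1/2})$, which is less than the exploration cost $B\sigma_t^2$. When it is small, ordinary fluctuations cross the threshold, and an escape is a typical event.

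This comparison also locates the gap in CW's argument. Their Appendix B.4 fixes a sequence of variances, chooses a date $t_K$ as a function of each variance, and studies a short window that begins at the stationary point at $t_K$. In a single market, however, the date determines the variance, and their assumption forces $t\sigma_t^4\to\infty$.

\section{Analysis}\label{analysis}

We establish three results:
\begin{enumerate}
\item under CW's assumptions, \eqref{claim} fails;
\item it still fails when the cost of exploration is refunded;
\item with less exploration, profit exceeds $\Pi^N$ on short windows with probability tending to one.
\end{enumerate}

\subsection{Profits under Slowly Vanishing Exploration}

\begin{proposition}\label{below}
Assume \eqref{slow} and let $\tau>0$. There is a constant $K$, depending only on $A,B,C,\gamma,\tau$ and the law of $\xi$, such that
\[
\Prob\big(\Pibar^1_{i,t}<\Pi^N\text{ for }i=1,2\text{ and all }t\ge(1+\tau)n\big)\ge1-\frac K{n\sigma_n^4}.
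\]
\end{proposition}

\begin{corollary}\label{false}
Let $\sigma_t^2\to0$ be slowly varying. Then $\limsup_{t}\Prob(\Pibar^1_{i,t}>\Pi^N)$ tends to zero as $n\to\infty$. With Gaussian shocks it is less than one for every $n\ge1$.
\end{corollary}

Gaussian shocks, truncated weights and $\sigma_t^2=1/\log(t+2)$ satisfy all of CW's assumptions, so \eqref{claim} is false. One might hope to repair it by adding back the average exploration cost $B\sbar_t^2$. This does not work.

\begin{proposition}\label{refund}
Let $\sigma_t^2\to0$ be slowly varying, and let the weights be bounded below by $\underline\pi>0$. For all large $n$,
\[
\limsup_{t\to\infty}\Prob\big(\Pibar^1_{i,t}+B\sbar_t^2>\Pi^N\text{ for }i=1,2\big)<1 .
\]
\end{proposition}

\subsection{Profits under Small Exploration}
Now consider a sequence of markets with starting dates $n\to\infty$ and fixed initial weights $\pi_1,\pi_2$. The schedule may depend on the market. We assume that $\sigma_t/\sigma_n\in[1/2,2]$ for $n\le t\le2n$, and that $\sigma_t/\sigma_n\to1$ whenever $t/n\to1$. Constant and power schedules both qualify.

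\begin{theorem}\label{main}
Suppose that $n\sigma_n^4\to0$ and $n\sigma_n^2\to\infty$. For every $\eta>0$ there is $\tau_0>0$ such that, for each $\tau\in(0,\tau_0]$ and $t=n+\lfloor\tau n\rfloor$, with probability tending to one both firms have
\[
\bigg|\frac1{t-n}\sum_{n<s\le t}\Pi^1_{i,s}-\Pi^N-G_i\bigg|<\eta,\qquad
\bigg|\frac1{t-n}\sum_{n<s\le t}\Pi^0_{i,s}-\Pi^N-2G_i\bigg|<\eta .
\]
In particular, for every sufficiently small $\tau>0$,
\[
\Prob\big(\Pibar^0_{i,t}>\Pibar^1_{i,t}>\Pi^N\text{ for }i=1,2\big)\to1 .
\]
\end{theorem}

For any sequence of exploration levels $\sigma\to0$, the dates $n=\lceil\sigma^{-3}\rceil$ satisfy both conditions. The theorem thus gives, for small $\tau$ and these dates, the window inequality at which CW's Appendix B.4 aims. For $\sigma_t^2=t^{-\beta}$, the probability that $\Pibar^1_{i,t}>\Pi^N$ at the end of a short window tends to zero if $0\le\beta<1/2$ and to one if $1/2<\beta<1$.

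\subsection{Dynamics of the Weights}
CW infer that the weight on $\M^1$ tends to one by replacing $\Pibar^0_{i,t}$ with $\Pi^N$ in the updating rule and applying \eqref{claim}. Proposition \ref{below} also covers this modified rule. On the event in that proposition the indicator is eventually zero, so the weights converge to their lower bound. Theorem \ref{main} shows that the replacement matters as well. During the episode $\M^0$ is credited with about twice the gain of $\M^1$, because it undercuts the rival's high price. We do not determine the limit of the weights under the original rule.

\section{Conclusion}

Independent, myopic algorithms can produce collusive outcomes, as CW argue. Theorem \ref{main} proves this for their algorithm, with endogenous and possibly unequal weights. Their long-run profit claim fails because their assumption keeps exploration too large for escapes to remain likely. We have not treated long windows, the long run under rapidly vanishing exploration, or the constant gain used in CW's simulations. Our results do not contradict those simulations.

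\appendix

\section{Construction of the Self-Confirming Slopes}

\begin{proof}[Proof of Lemma \ref{fixed}]
Multiplying the two equations gives $a_1a_2=\pi_1\pi_2$. The system is therefore equivalent to this relation together with
\[
a_1f(a_1)-\pi_2f(\pi_1\pi_2/a_1)=0,\qquad a_1\in[\pi_1\pi_2,1].
\]
The left side is continuous and strictly increasing. It is nonpositive at the left endpoint and nonnegative at the right, so it has exactly one zero.

Put $x=f(a_i^*)$. Then $\pi_jf(a_j^*)=a_i^*x$ and $Cp^Na_i^*=2(B-Ca_i^*)x$. Substitution in \eqref{g} gives both identities.
\end{proof}

\section{Proofs of the Results in Section \ref{analysis}}

\subsection{Preliminaries}
We write $\Delta u_t=u_t-u_{t-1}$. The \emph{drift} of a process is the conditional mean of its increment, and its \emph{martingale part} is the sum of the centered increments. The constant $K$ may change from line to line.

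For each firm let $a$ be the estimated slope, and put
\[
m=R_{12}-p^N,\qquad v=\det R,\qquad w=\alpha^0-p^N,\qquad h=(1,R_{12})\,\alpha^1-p^N .
\]
Thus $m$ and $v$ are the mean and variance of the centered regressor, and $h$ is the centered fitted value at that mean. At date $n$ we have $a=m=w=h=0$ and $v=\sigma_n^2$.

In the next formulas, undated state variables are taken at $t-1$. The centered prices $X=p^1_{i,t}-p^N$ and $Y=p_{j,t}-p^N$ equal $x_i+\epsilon_{i,t}$ and $y_i+\epsilon_{j,t}$, where
\begin{equation}\label{xy}
x_i=\frac{\kappa\,(h_i+a_i(p^N-m_i))}{1-2\kappa a_i},\qquad
y_i=\pi_{j,t-1}x_j+(1-\pi_{j,t-1})\kappa w_j .
\end{equation}
Drop the index $i$. Let $D=X-m$ and $e=Y-h-aD$. Their conditional means are $d=x-m$ and $\bar e=y-h-ad$. Since $R^{-1}\psi=(1-R_{12}D/v,\,D/v)'$, the algorithm is exactly
\begin{equation}\label{rec}
\begin{gathered}
\Delta a_t=\frac{De}{tv},\qquad \Delta(tv_t)=(1-1/t)D^2,\\
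\Delta(tm_t)=X,\qquad \Delta(tw_t)=Y,\qquad \Delta(th_t)=Y+D\,\Delta a_t .
\end{gathered}
\end{equation}
Moreover
\begin{equation}\label{De}
De=(d\bar e-a\sigma_t^2)+\epsilon_{1,t}\epsilon_{2,t}
+\big[d\epsilon_{j,t}+(\bar e-ad)\epsilon_{i,t}-a(\epsilon_{i,t}^2-\sigma_t^2)\big],
\end{equation}
where the last two terms have conditional mean zero.

We use two probabilistic tools. Let $S_t=\sum_{n<s\le t}\xi_{1,s}\xi_{2,s}$, a sum of i.i.d.\ terms with mean zero and variance one. Donsker's theorem \citep{Bill} states that, as $N\to\infty$, the process $r\mapsto N^{-1/2}S_{n+\lfloor rN\rfloor}$ converges in law to a standard Brownian motion $W$, for uniform convergence on bounded intervals. The second tool is a form of the H\'ajek--R\'enyi inequality.

\begin{lemma}\label{max}
Let $M$ be a square-integrable martingale that starts at zero, and let $J$ be positive, nondecreasing and predictable. Then
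\[
\Prob\big(|M_t|>\delta J_t\text{ for some }t\big)\le4\delta^{-2}\,\E\sum_t(\Delta M_t/J_t)^2 .
\]
\end{lemma}

\begin{proof}
Let $M'_t=\sum_{s\le t}\Delta M_s/J_s$. Summation by parts gives $|M_t|\le2J_t\sup_s|M'_s|$. Apply Doob's maximal inequality to $M'$.
\end{proof}

\subsection{Profits under Slowly Vanishing Exploration}
Fix $\rho$ with $\max(\gamma,\kappa)<\rho<1/2$, and fix $L\ge1$ with $\kappa(1+p^N/L)<\rho$. We measure the distance from the Nash beliefs by
\[
z_t=\max_i\max\big(L|a_{i,t}|,|m_{i,t}|,|w_{i,t}|,|h_{i,t}|\big).
\]
For a small constant $\eta>0$, chosen in the next proof, let $T$ be the first date at which $z_t>\eta\sbar_t^2$ or some $|v_{i,t}-\sbar_t^2|>\eta\sbar_t^2$. The following lemma allows a slightly perturbed start.

\begin{lemma}\label{trap}
Assume \eqref{slow}. There are $\delta_0>0$, $n_0$ and $K$, depending only on $A,B,C,\gamma$ and the law of $\xi$, with the following property. Let $0<\delta\le\delta_0$ and $n\ge n_0$, and suppose that $z_n$ and both $|v_{i,n}-\sigma_n^2|$ are at most $\delta\sigma_n^2$. Then, with probability at least $1-K/(\delta^2n\sigma_n^4)$, we have $T=\infty$ and
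\begin{equation}\label{loss}
\sum_{n<s\le t}(\Pi^1_{i,s}-\Pi^N)\le-\frac B2(\Sigma_t-\Sigma_n)+\delta\Sigma_t\qquad\text{for all }i\text{ and }t .
\end{equation}
\end{lemma}

\begin{proof}
Let $n<t\le T$ and $z=z_{t-1}$. Then $z\le2\eta\sigma_t^2$, $|d|+|\bar e|\le Kz$ and $|1-\sigma_t^2/v|\le\gamma+K\eta$. By \eqref{rec} and \eqref{De}, the drift of $Lta_t$ is
\begin{equation}\label{adrift}
La(1-\sigma_t^2/v)+Ld\bar e/v,
\end{equation}
which is at most $(\gamma+K\eta)z$ in absolute value. The drifts of $tm_t$ and $tw_t$ are $x$ and $y$. By \eqref{xy}, both are at most $(\kappa(1+p^N/L)+K\eta)z$ in absolute value. The drift of $th_t$ is $y+O(z/t)$, because $D^2e$ has conditional mean
\[
(d^2+\sigma_t^2)\bar e-a(2d\sigma_t^2+\sigma_t^3\E\xi^3)=O(z\sigma_t^2).
\]
Choosing $\eta$ small and then $n_0$ large, we obtain three bounds:
\begin{itemize}
\item the drifts of $Lta_t$, $tm_t$, $tw_t$ and $th_t$ are at most $\rho z$ in absolute value;
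\item the drift of $tv_t-\Sigma_t$ is at most $d^2+\sigma_t^2/t\le\eta\sigma_t^2/2$ in absolute value;
\item the drift of the sum in \eqref{loss} is $g(x,y)-B\sigma_t^2\le-B\sigma_t^2/2$.
\end{itemize}
The conditional $L^6$ norms of $D$ and $e$ are $O(\sigma_t)$, and $v$ is comparable to $\sigma_t^2$. Hence the increments of these twelve processes, six for each firm, have conditional variance at most $K$. Let $M^*_t$ be the largest absolute value at date $t$ of their martingale parts, stopped at $T$.

By \eqref{slow} and Bernoulli's inequality,
\[
\frac{\Sigma_t}{\Sigma_{t-1}}\ge1+\frac{1-\gamma}{t-1}\ge\Big(\frac t{t-1}\Big)^{1-\gamma},
\quad\text{so}\quad \Sigma_t\ge\Sigma_n(t/n)^{1-\gamma}.
\]
Since $\gamma<1/2$, it follows that $\sum_{t>n}\Sigma_t^{-2}\le K/(n\sigma_n^4)$. By Lemma \ref{max}, $M^*_t\le\delta\Sigma_t$ for all $t$ with the stated probability.

For every finite $t\le T$, summing the increments gives
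\begin{equation}\label{zsum}
tz_t\le nz_n+\rho\sum_{n\le s<t}z_s+M^*_t .
\end{equation}
Here $z_s\le\eta\sbar_s^2\le2\eta\sigma_{s+1}^2$. On the event just found, we therefore have
\[
tz_t\le(2\rho\eta+2\delta)\Sigma_t,\qquad |tv_{i,t}-\Sigma_t|\le(\eta/2+2\delta)\Sigma_t .
\]
For small $\delta_0$ both bounds are below $\eta\Sigma_t$, so $T$ cannot be finite. The third drift bound now gives \eqref{loss}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{below}]
For $t\ge(1+\tau)n$ we have $\Sigma_n\le(1+\tau)^{-1/2}\Sigma_t$. Apply Lemma \ref{trap} with $\delta<\frac B2(1-(1+\tau)^{-1/2})$. For $n<n_0$ the claim is trivial once $K\ge n_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{false}]
The first assertion follows from Proposition \ref{below}, since $n\sigma_n^4\to\infty$.

For the second, fix $\delta<\min(\delta_0,B/2)$. Choose $n'\ge n+4$ so large that $n'\sigma_{n'}^2>n\sigma_n^2$ and that Lemma \ref{trap}, applied from date $n'$, gives a positive probability. Consider the shocks that make $(X_1,X_2)$ equal to
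\[
(u_1,0),\quad(-u_1,0),\quad(0,u_2),\quad(0,-u_2)
\]
in the first four periods, and to $(0,0)$ afterwards through date $n'$. By induction in \eqref{rec}, each firm has $De=0$, $a=0$, $h=w$ and $p^0=p^1$ throughout, and $z_{n'}=0$. Also $n'v_{i,n'}-n\sigma_n^2$ is a positive multiple of $u_i^2$. We can thus choose $u_i$ so that $v_{i,n'}=\sigma_{n'}^2$.

The weights enter the recursion only as multipliers of $p^1-p^0$, which vanishes on this path. Nearby shocks therefore lead to nearby beliefs, whatever the weights. With Gaussian shocks, the hypotheses of Lemma \ref{trap} hold at $n'$ with positive probability. By \eqref{loss}, cumulative excess profit then tends to $-\infty$ with positive probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{refund}]
Fix a large $n$ and let $t\to\infty$. Norms of date-$t$ quantities are taken on $\{T\ge t\}$. By \eqref{zsum},
\[
t\|z_t\|_2\le\rho\sum_{n\le s<t}\|z_s\|_2+K\sqrt t .
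\]
Since $2\rho<1$, induction gives $\|z_t\|_2=O(t^{-1/2})$. The drift of $tv_t-\Sigma_t$ is $O(z+1/t)$, so $\|tv_t-\Sigma_t\|_2=O(\sqrt t)=o(\Sigma_t)$. With Karamata's theorem this yields $\|1-\sigma_t^2/v_{t-1}\|_2\to0$.

By Cauchy--Schwarz, the drift \eqref{adrift} is now $o(t^{-1/2})$ in $L^1$. By \eqref{De}, the martingale increment of $ta_t$ differs from $\xi_{1,t}\xi_{2,t}$ by $o(1)$ in $L^2$. Hence $a_{i,t}=S_t/t+o(t^{-1/2})$ in $L^1$. Further, \eqref{rec} gives $\|h_t-w_t\|_1=O(t^{-1}\log t)$, and \eqref{xy} gives
\[
y_i=\kappa w_j+c\pi_{j,t-1}a_j+O(|h_j-w_j|+z^2).
\]
Thus $Q_t=t(w_{1,t}+w_{2,t})$ satisfies, in $L^1$ on $\{T=\infty\}$,
\[
Q_{t+1}=(1+\kappa/t)Q_t+c(\pi_{1,t}+\pi_{2,t})S_t/t+\epsilon_{1,t+1}+\epsilon_{2,t+1}+o(t^{-1/2}).
\]
The input at date $s$ enters $Q_t$ with a deterministic coefficient between $K^{-1}(t/s)^\kappa$ and $K(t/s)^\kappa$. Because $\kappa<1/2$ and $\sigma_t\to0$, the shocks and the remainders contribute $o_{\Prob}(\sqrt t)$. So there are $k_1,k_2>0$, independent of $n$, such that on $\{T=\infty\}$
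\[
\frac{Q_t}{\sqrt t}\le\frac1{\sqrt t}\sum_{n\le s<t}\Big(\frac ts\Big)^\kappa\frac{k_1S_s^+-k_2S_s^-}{s}+o_{\Prob}(1).
\]
The terms with $s\le\theta t$ contribute $O(\theta^{1/2-\kappa})$ in $L^1$. By Donsker's theorem, the normalized sum therefore converges in law to
\[
\int_0^1\big(k_1W(r)^+-k_2W(r)^-\big)r^{-1-\kappa}\,dr .
\]
This integral is negative with some probability $q>0$. Indeed, given the path on $[0,1/2]$, the integral over $[1/2,1]$ falls below any prescribed number with positive probability.

Finally, $CXY-B(X^2-\sigma_t^2)$ has conditional mean $O(z^2)$ and conditional variance $o(1)$ for $t\le T$. By \eqref{g}, on $\{T=\infty\}$,
\[
t\sum_i\big(\Pibar^1_{i,t}+B\sbar_t^2-\Pi^N\big)=Cp^NQ_t+o_{\Prob}(\sqrt t).
\]
The probability that the left side is negative thus has lower limit at least $q-K/(n\sigma_n^4)$, which is positive for large $n$.
\end{proof}

\subsection{Profits under Small Exploration}
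We now assume the hypotheses of Theorem \ref{main}, and all limits are taken as $n\to\infty$. Put
\[
\sigma=\sigma_n,\qquad V=n\sigma^2,\qquad \omega=(\sigma^2/n)^{1/3},\qquad N=V/\omega=(n\omega)^2 .
\]
The escape will begin with slopes of order $\omega$, after a number of periods of order $N$. The hypotheses give
\[
\sigma^2=o(\omega),\qquad \omega=o(\sigma),\qquad V,N\to\infty,\qquad V+N=o(n).
\]
Consider the first date at which some firm has $|\sum_{n<s\le t}\epsilon_{i,s}|>V$ or $\sum_{n<s\le t}\epsilon_{i,s}^2>5V$. By Doob's inequality and the law of large numbers, this date exceeds $2n$ with probability tending to one. All martingales below are stopped there, and all pathwise bounds refer to earlier dates.

We first reduce the system to the two slopes. Let
\[
\hat a_t=\max_{i,\,n\le s\le t}|a_{i,s}|,\qquad
\nu_t=\Big(\frac{t-n}n+\sigma\Big)\hat a_t+\sigma^2,\qquad V_{i,t}=(t+1)v_{i,t},
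\]
and let $M_i$ be the martingale part of $a_i$.

\begin{lemma}\label{reduce}
Fix $\bar a<B/C$. While $t<2n$ and $\hat a_t\le\bar a$, the variables $m_{i,t},w_{i,t},h_{i,t}$ are $O(\nu_t)$, and
\begin{gather}
\Delta a_{i,t+1}=\frac{f(a_{i,t})F_i(a_t)+O(\nu_t\hat a_t+\nu_t^2)}{V_{i,t}}+\Delta M_{i,t+1},\label{slope}\\
V\le V_{i,t}\le K\Big(V+\sum_{n\le s<t}\hat a_s^2\Big).\label{den}
\end{gather}
The conditional variance of $V_{i,t}\Delta M_{i,t+1}-\epsilon_{1,t+1}\epsilon_{2,t+1}$ is at most $K\sigma^2(\hat a_t+\sigma^2)^2$. In particular, that of $\Delta M_{i,t+1}$ is at most $K\sigma^2(\sigma^2+\hat a_t^2)/V^2$. The constants may depend on $\bar a$.
\end{lemma}

\begin{proof}
Let $\mu_t$ be the largest of $|m_{i,t}|,|w_{i,t}|,|h_{i,t}|$ over both firms. By \eqref{xy}, the values of $x,y,d$ in period $s+1$ are $O(\hat a_s+\mu_s)$. Sum the second line of \eqref{rec}, using $|\Delta a_s|\le2\hat a_t$ and $\sum_{n<s\le t}|\epsilon_{i,s}|\le\sqrt{5nV}\le3n\sigma$. This gives
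\[
\mu_t\le K\nu_t+\frac Kn\sum_{n\le s<t}\mu_s .
\]
Since $\nu_t$ is nondecreasing, Gronwall's inequality gives $\mu_t\le K\nu_t$.

We also have $|\pi_{j,t}-\pi_j|\le(t-n)/n$. In period $t+1$, \eqref{xy} therefore gives $d=f(a_{i,t})+O(\nu_t)$ and $\bar e=F_i(a_t)+O(\nu_t)$. Both are $O(\hat a_t+\sigma^2)$. Now \eqref{slope} and the variance bounds follow from \eqref{De}. Finally, \eqref{den} follows from the recursion for $tv_t$ and $D^2\le2d^2+2\epsilon_i^2$.
\end{proof}

The next lemma concerns the equation that governs the start of the escape.

\begin{lemma}\label{riccati}
Almost surely, the solution of $\dot I=c^2(W+\pi_1I)(W+\pi_2I)$ with $I(0)=0$ tends to $+\infty$ in finite time.
\end{lemma}

\begin{proof}
With $c_1=c^2\pi_1\pi_2/2$ and some $c_2>0$, we have $\dot I\ge c_1I^2-c_2W^2$. So $I$ cannot tend to $-\infty$ in finite time. Put $k=\max(2/c_1,\sqrt{2c_2/c_1})$. Suppose that $W$ behaves as follows on three consecutive intervals, and that $I$ has not yet exploded.

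First, $|W|\le1$ for one unit of time. Then $\dot I\ge c_1I^2/2$ whenever $I\le-k$. Hence $I\ge-k$ at the end of the interval, whatever its initial value. Second, $|W|\le k+3$ for a time $1/(c_2(k+3)^2)$, after which $I\ge-k-1$. Third, $W\ge k+2$ for a time $1/c_1$. Then $u=I+k+2$ starts at or above one and satisfies $\dot u\ge2c_1u^2$, so it explodes within this interval.

Starting from a zero of $W$, this pattern has a fixed positive probability. By recurrence and the strong Markov property, it occurs almost surely.
\end{proof}

\begin{lemma}\label{escape}
There is $a_0\in(0,1)$ such that the first date $t_0$ at which both slopes are at least $a_0$ satisfies $t_0-n=O_{\Prob}(N)$ and $\Prob(\hat a_{t_0}\le1)\to1$.
\end{lemma}

\begin{proof}
We use Lemma \ref{reduce} with $\bar a=1$.

\emph{Step 1: noise makes both slopes positive.}
Fix $H$ and $\Lambda$, and consider dates with $t-n\le HN$ and $\hat a_t\le\Lambda\omega$. At these dates $\nu_t=o(\omega)$. The sum of $D^2$ over them has mean $O(N\sigma^2)=o(V)$, so $V_{i,t}/V\to1$ uniformly in probability. The drift in \eqref{slope} is therefore
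\[
\big(c^2\pi_ja_{1,t}a_{2,t}+o_{\Prob}(\omega^2)\big)/V .
\]
The ratio $n\sigma_{t+1}^2/V_{i,t}$ is bounded and tends to one uniformly in probability. Since $\omega=o(\sigma)$, Lemma \ref{reduce} shows that $\Delta M_{i,t+1}$ differs from $\xi_{1,t+1}\xi_{2,t+1}/n$ by $o(1/n)$ in $L^2$. By Doob's inequality these differences sum to $o_{\Prob}(\sqrt N/n)=o_{\Prob}(\omega)$, uniformly in $t$.

Thus $Z_i^n(r)=a_{i,n+\lfloor rN\rfloor}/\omega$ satisfies
\[
Z_i^n(r)=N^{-1/2}S_{n+\lfloor rN\rfloor}+c^2\pi_j\int_0^rZ_1^nZ_2^n+o_{\Prob}(1),
\]
uniformly for $r\le H$, up to and including the first exit from $[-\Lambda,\Lambda]^2$. By Donsker's theorem and the Skorokhod representation, we may assume that the random walk plus the error converges uniformly to $W$. The limit equation is solved by $Z_i=W+\pi_jI$, with $I$ as in Lemma \ref{riccati}. Gronwall's inequality gives $Z^n\to Z$ uniformly on any $[0,r]\subset[0,H]$ on which $Z$ stays in $(-\Lambda,\Lambda)^2$.

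Put $\Gamma=2/\min(\pi_1,\pi_2)$ and fix $\ell\ge1$. When $I$ first reaches a sufficiently high level, $\min_iZ_i$ strictly exceeds both $\ell$ and $\Gamma^{-1}$ times the running maximum of $\max_i|Z_i|$. Let $t_1$ be the first date at which
\[
\min_ia_{i,t}\ge\max(\ell\omega,\hat a_t/\Gamma).
\]
By Lemma \ref{riccati} we can choose $H$ and $\Lambda$ so that the event $\{t_1\le n+HN,\ \hat a_{t_1}\le\Lambda\omega\}$ has probability at least $1-1/\ell-o(1)$. We continue on this event.

\emph{Step 2: feedback carries both slopes to a fixed level.}
Define a predictable process by
\[
J_{t_1}=\min_ia_{i,t_1},\qquad \Delta J_{t+1}=a_{1,t}a_{2,t}/V .
\]
We will choose $k\ge\Gamma$ and then $\delta\le1/(32k^4)$, both independently of $\ell,H,\Lambda$. Let $t_2$ be the first date $t\ge t_1$ at which $J_t>\delta$ or some $a_{i,t}\notin[J_t/(2k),2kJ_t]$.

For $t_1\le t<t_2$ and large $n$,
\begin{equation}\label{J}
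\frac{J_t^2}{4k^2V}\le\Delta J_{t+1}\le J_t,\qquad \hat a_t\le2kJ_t .
\end{equation}
So $1/J$ falls by at least $1/(8k^2V)$ in each period, and $t_2-t_1\le8k^2N$. It follows that $\nu_t=o(J_t)$ uniformly. Also
\[
\sum_{n\le s<t}\hat a_s^2\le H\Lambda^2\omega V+16k^4VJ_t\le V .
\]
By \eqref{den}, $V\le V_{i,t}\le K_1V$, where $K_1$ does not depend on $k$ or $\delta$. The numerator in \eqref{slope} is
\[
c^2\pi_ja_{1,t}a_{2,t}\big(1+O(k^3\delta)+o(1)\big).
\]
Choose $k\ge\max(\Gamma,2c^2,K_1\Gamma/c^2)$, and then $\delta$ so small that the last factor lies in $[1/2,2]$ for large $n$. Each drift then lies between $\Delta J_{t+1}/k$ and $k\Delta J_{t+1}$. Summing gives
\begin{equation}\label{sandwich}
J_t/k\le a_{i,t}-(M_{i,t}-M_{i,t_1})\le kJ_t\qquad(t_1\le t\le t_2).
\end{equation}

By the variance bound in Lemma \ref{reduce}, \eqref{J}, and $\sigma^2/V=1/n$,
\[
\sum_{t_1\le t<t_2}\frac{\operatorname{Var}_t(\Delta M_{i,t+1})}{J_{t+1}^2}
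\le\frac Kn\int_{\ell\omega}^\infty\Big(\frac{\sigma^2}{u^4}+\frac1{u^2}\Big)du
\le K(\ell^{-3}+N^{-1/2}).
\]
By Lemma \ref{max}, outside an event of probability $K\ell^{-3}+o(1)$, the martingale term in \eqref{sandwich} is at most $J_t/(2k)$ in absolute value through date $t_2$. Both slopes then still lie in $[J_t/(2k),2kJ_t]$ at $t_2$. Hence $\delta<J_{t_2}\le2\delta$, both slopes are at least $a_0=\delta/(2k)$, and $\hat a_{t_2}\le4k\delta\le1$. Since $\ell$ is arbitrary and $a_0$ does not depend on it, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to show that the slopes settle near $a^*$. On $(0,B/C)^2$ define
\[
\phi_i(a)=\log\frac{f(a_i)}{f(a_i^*)},\qquad U(a)=\max_i|\phi_i(a)| .
\]
The sublevel sets of $U$ are compact. Since $F_i(a^*)=0$,
\[
F_i(a)=f(a_i^*)\big(a_i^*\exp\phi_j-a_i\exp\phi_i\big).
\]
If $\phi_i=U>0$, then $a_i>a_i^*$ and $\phi_j\le\phi_i$, so $F_i<0$. In the same way, $F_i>0$ if $\phi_i=-U<0$.

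Let $U_0=1+\max_{[a_0,1]^2}U$ and fix $\theta\in(0,1/3)$. By compactness there is $\beta\in(0,\theta/2)$ such that
\begin{equation}\label{inward}
\operatorname{sign}(\phi_i)\,f(a_i)F_i(a)\le-\beta
\quad\text{whenever }\theta\le U\le U_0\text{ and }|\phi_i|\ge U-\beta .
\end{equation}
Choose $\bar a\in[1,B/C)$ to bound both coordinates on $\{U\le U_0+1\}$. Run the process from $t_0$ to $n+\lfloor\tau n\rfloor$, where $\tau<1$, stopping if $a_t$ leaves this set.

By Lemma \ref{reduce}, the martingale $M_t-M_{t_0}$ has total variance at most $Kn\sigma^2/V^2=K/V$. With probability tending to one it is uniformly at most $V^{-1/3}$. On that event $\tilde a_t=a_t-(M_t-M_{t_0})$ satisfies
\[
\Delta\tilde a_{i,t+1}=\frac{f(\tilde a_{i,t})F_i(\tilde a_t)+O(\tau)+o(1)}{V_{i,t}},
\qquad V\le V_{i,t}\le K(V+t-n).
\]
These steps are uniformly $o(1)$. Take $\tau$ so small that the error in the numerator is below $\beta/2$ for large $n$.

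Suppose that $\theta\le U(\tilde a_t)\le U_0$. By \eqref{inward}, any $|\phi_i|$ that is at least $U(\tilde a_t)-\beta$ falls by at least a constant multiple of $1/V_{i,t}$. Any other $|\phi_i|$ remains below $U(\tilde a_t)-\beta/2$. Hence, for some constant $\beta'>0$,
\[
U(\tilde a_{t+1})\le U(\tilde a_t)-\frac{\beta'}{V+t-n}.
\]
If instead $U(\tilde a_t)<\theta$, then $U(\tilde a_{t+1})<2\theta$. It follows that $U(\tilde a_t)\le U_0$ throughout, so the process is never stopped early.

By Lemma \ref{escape}, $V+t_0-n=o_{\Prob}(n)$. The sum of $1/(V+t-n)$ over $t_0\le t<n+\theta\tau n$ therefore tends to infinity in probability. So $U(\tilde a_t)$ falls below $\theta$ within this range and stays below $2\theta$ afterwards. With probability tending to one,
\[
U(a_t)\le3\theta\qquad\text{for }n+\theta\tau n\le t\le n+\tau n .
\]

At these dates, \eqref{xy} and Lemma \ref{reduce} give
\[
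(x_i,\,y_i,\,w_i)=\big(f(a_i^*),\,\pi_jf(a_j^*),\,0\big)+O(\theta+\tau)+o(1).
\]
During the first fraction $\theta$ of the window these variables are bounded. The excess profits of $\M^1$ and $\M^0$ are $g(x_i+\epsilon_i,y_i+\epsilon_j)$ and $g(\kappa w_i+\epsilon_i,y_i+\epsilon_j)$. The shocks change their window averages by $o(1)$, because $\sum_s\epsilon_{i,s}^2\le5V=o(n)$. By Lemma \ref{fixed}, the two averages equal $G_i$ and $2G_i$ up to $O(\theta+\tau)+o(1)$, with constants independent of $\theta$ and $\tau$. Choosing $\theta$ and then $\tau_0$ small proves the first assertion.

The second assertion follows by taking $\eta<\frac12\min_iG_i$, since \eqref{start} implies
\[
t(\Pibar^k_{i,t}-\Pi^N)=\sum_{n<s\le t}(\Pi^k_{i,s}-\Pi^N).\qedhere
\]
\end{proof}

\end{document}
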